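\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}
\usepackage[parfill]{parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\phiv}{\phi^{\sf V}}
\newcommand{\ssve}{\textsc{SSVE}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Vhi}{V_{\rm hi}}
\newcommand{\Vlo}{V_{\rm lo}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\allowdisplaybreaks

\title{The Approximation Curve of Small-Set Vertex Expansion}
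\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Small-Set Vertex Expansion (\ssve) we are given an $n$-vertex graph of maximum degree $d$ in which some set of $\delta n$ vertices has vertex expansion $\phi$. The task is to find a set of about the same size with small vertex expansion. We give a randomized polynomial time algorithm that, for every $\delta\le 1/2$, finds a set of size $(1\pm0.01)\delta n$ with vertex expansion
\[
O\left(\min\left\{m,\ \sqrt{\phi\log d\log(1/\delta)}+\phi\cdot\frac{m\,(1+|\log(d\delta)|)}{\log m}\right\}\right),
\qquad m=\min\{d,1/\delta\}.
\]
Ghoshal and Louis [SODA'24] obtained the same square root term, with $O(d\log d\log^2(1/\delta))$ as the coefficient of $\phi$ and in time $n^{{\rm poly}(1/\delta)}$.

Assuming the Small-Set Expansion Hypothesis, we show that our bound is optimal up to an absolute constant factor for all constants $\phi$, $\delta$ and $d\ge3$. This answers the question of Ghoshal and Louis on the approximation curve of \ssve, and proves the hardness conjecture stated in their paper. For $\delta\le 2/5$ we also determine the curve under every tighter size constraint, including size exactly $\delta n$.
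\end{abstract}

\section{Introduction}

Graph partitioning asks for a set of vertices that is cheap to separate from the rest of the graph. The cost may be measured in edges or in vertices, and the set may be required to have a prescribed size. Small sets under the edge measure are the subject of the \emph{Small-Set Expansion Hypothesis} (SSEH) of Raghavendra and Steurer~\cite{RS10}, and there the picture is complete. If a set of measure $\delta$ has edge expansion $\phi$, one can find a set of measure $O(\delta)$ with edge expansion $O(\sqrt{\phi\log(1/\delta)})$~\cite{RST10}, and under SSEH one cannot do better~\cite{RST12}.

This paper concerns the vertex measure. For a graph $G=(V,E)$ on $n$ vertices and $S\subseteq V$, let $\partial S$ be the set of vertices outside $S$ that have a neighbor in $S$. For $\delta\in(0,1/2]$ with $\delta n$ an integer, put
\[
\phiv(S):=\frac{|\partial S|}{|S|},\qquad \phiv_\delta(G):=\min_{|S|=\delta n}\phiv(S).
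\]
The problem of approximating $\phiv_\delta$ is {\sc SmallSetVertexExpansion} (\ssve). Here the maximum degree $d$ matters as well. When all sets of size at most $n/2$ are allowed, Louis, Raghavendra and Vempala~\cite{LRV13} achieve $O(\sqrt{\phi\log d})$, and they prove matching SSEH hardness for $d\ge100/\phi$. For small sets, Louis and Makarychev~\cite{LM16} achieve $\tilde O(\delta^{-1}\sqrt{\phi\log d}+\delta^{-1}\phi)$. Ghoshal and Louis~\cite{GL24} find, in time $n^{{\rm poly}(1/\delta)}$, a set of size $(1\pm0.01)\delta n$ with vertex expansion
\begin{equation}\label{eq:GL}
O\left(\sqrt{\phi\log d\log(1/\delta)}+\phi\cdot d\log d\log^2(1/\delta)\right).
\end{equation}
Neither term of \eqref{eq:GL} was known to be necessary. The question raised in~\cite{GL24} is that of the \emph{approximation curve}:
\begin{equation}\label{eq:question}
\triangleright\ \textit{Given $\phi$, $\delta$ and $d$, how small a vertex expansion can an efficient algorithm guarantee?}
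\end{equation}

\subsection{Our Results}

Under SSEH, we answer \eqref{eq:question} up to an absolute constant factor. For $d,K\ge2$ define
\[
\Lambda(d,K):=\frac{\min\{d,K\}}{\log\min\{d,K\}}\left(1+\left|\log\frac dK\right|\right),
\]
and let
\[
\Psi(\phi,\delta,d):=\min\left\{d,\ \frac1\delta,\ \sqrt{\phi\log d\log(1/\delta)}+\phi\,\Lambda(d,1/\delta)\right\}.
\]
The first two entries of the minimum are attained by every set of size $\delta n$. The coefficient $\Lambda(d,1/\delta)$ has order $d\log(1/\delta)/\log d$ when $\delta\le d^{-2}$, order $d/\log d$ when $\delta=1/d$, and order $\log d/(\delta\log(1/\delta))$ when $d\ge\delta^{-2}$.

\begin{theorem}\label{thm:alg}
There is a randomized algorithm that takes a graph $G$ of maximum degree at most $d$, where $d\ge2$, and parameters $\delta,\eta\in(0,1/2]$, and runs in time $n^{O(\eta^{-8})}$. With high probability it outputs a set $S$ with $(1-\eta)\delta n\le|S|\le(1+\eta)\delta n$ and
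\[
\phiv(S)\le C\left(\sqrt{\phi\log d\log(1/\delta)}+\phi\,\Lambda\big(d,1/(\eta\delta)\big)\right),
\]
where $\phi=\phiv_\delta(G)$ and $C$ is an absolute constant. In particular, for $\eta=0.01$ it runs in polynomial time and $\phiv(S)=O(\Psi(\phi,\delta,d))$.
\end{theorem}

The parameters $\delta$ and $d$ may depend on $n$. The theorem compares with earlier bounds as follows.
\begin{itemize}
\item We always have $\Lambda(d,1/\delta)=O(d\log(1/\delta)/\log d)$, so the second term of \eqref{eq:GL} drops by a factor $\Omega(\log^2d\log(1/\delta))$. When $d\ge1/\delta$, its dependence on $d$ becomes logarithmic. The exponent of the running time no longer depends on $\delta$.
\item We always have $\Psi=O(\delta^{-1}\sqrt{\phi\log d})$, which is at most the bound of~\cite{LM16}. (That paper treats sets of size \emph{at most} $\delta n$, both in the promise and in the output.)
\end{itemize}

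{\bf Lower bounds}. Our second result says that every part of $\Psi$ is needed.

\begin{theorem}\label{thm:hard}
There is an absolute constant $c>0$ such that the following holds under SSEH. For every $d\ge3$, every $\phi>0$ and every rational $\delta\in(0,1/2]$, it is {\sf NP}-hard under randomized reductions to distinguish between the following cases, for a graph $G$ of maximum degree at most $d$.
\begin{itemize}
\item {\bf YES}: $\phiv_\delta(G)\le\phi$.
\item {\bf NO}: every $S$ with $\delta n/2\le|S|\le3n/4$ has $|\partial S|\ge c\,\Psi(\phi,\delta,d)\,\delta n$.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:hard} contains the hardness of $\phi$ versus $\Omega(\sqrt{\phi\log d\log(1/\delta)})$ conjectured in~\cite[Section 1.1]{GL24}, whenever the latter is below the trivial bound $\min\{d,1/\delta\}$. Section 2.1 of that paper asks whether one can achieve the maximum of the square root term and $\phi$ times the integrality gap, for which the known value is $\min\{d,1/\delta\}$. With this value the answer is negative under SSEH. For $\delta\le e^{-d}$ and $\phi=\log d/\log(1/\delta)$, that maximum is $O(\log d)$, whereas $\Psi=\Theta(d)$.
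\end{remark}

{\bf Tighter size constraints}. Suppose the output must have size $(1\pm\eta)\delta n$, where $\eta\in[0,1/2]$ may be tiny or zero. Put
\[
\eta':=\min\left\{\frac12,\max\left\{\eta,\frac{\phi}{\log d}\right\}\right\},\qquad
\Psi_\eta:=\min\left\{d,\ \frac1\delta,\ \sqrt{\phi\log d\log(1/\delta)}+\phi\,\Lambda\Big(d,\frac1{\eta'\delta}\Big)\right\}.
\]

\begin{theorem}\label{thm:exact}
Let $\phi>0$ and $\eta\in[0,1/2]$. The constants hidden below are absolute.
\begin{itemize}
\item[(a)] Given $\phi$ and a graph of maximum degree at most $d$ with $\phiv_\delta\le\phi$, a set of size $(1\pm\eta)\delta n$ with vertex expansion $O(\Psi_\eta)$ can be found in randomized time $n^{{\rm poly}(1/\eta')}$.
\item[(b)] Assume SSEH, and fix $\phi$, $\eta$, $d\ge3$ and a rational $\delta\le2/5$. On graphs of maximum degree at most $d$, it is {\sf NP}-hard under randomized reductions to distinguish $\phiv_\delta\le\phi$ from the case that all sets of size $(1\pm\eta)\delta n$ have vertex expansion $\Omega(\Psi_\eta)$.
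\end{itemize}
\end{theorem}

Thus the curve for size exactly $\delta n$ is
\[
\Psi_0=\Theta\left(\min\left\{d,\ \frac1\delta,\ \sqrt{\phi\log d\log(1/\delta)}+\frac{\phi d}{\log d}\log\Big(e+\frac{\log d}{\phi\delta d}\Big)\right\}\right).
\]
We do not prove part (b) for $2/5<\delta\le1/2$. As with other results based on SSEH, our lower bounds concern constant parameters.

\subsection{Related Works}

\paragraph{Vertex Expansion.}
Feige, Hajiaghayi and Lee~\cite{FHL08} give an $O(\sqrt{\log n})$-approximation for vertex expansion. The bound $O(\sqrt{\phi\log d})$ of~\cite{LRV13} has a spectral counterpart through reweighted eigenvalues~\cite{KLT22}. Spalding-Jamieson~\cite{SJ26} obtains $O(\sqrt{\phi\log n/\log\log n})$, which is better when the degree grows rapidly with $n$. For \ssve, there are bicriteria approximation ratios $\tilde O(\delta^{-1}\sqrt{\log n})$~\cite{LM16} and $\tilde O(\sqrt n)$~\cite{CDM17}. These depend on $n$ and are incomparable with our bound.

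\paragraph{Small Set Expansion.}
Our reduction follows the framework of Raghavendra, Steurer and Tulsiani~\cite{RST12}, which builds on~\cite{RS10}. From it we take three ideas: hiding most coordinates of a tuple of vertices, resampling a few coordinates, and deriving a poorly expanding small set from influential coordinates. The framework was adapted to vertex expansion in~\cite{LRV13}, whose gadget has rare intermediate states as ours does. It was adapted to hypergraph and biased problems in~\cite{Man17,GLee22,GLee23}. Unique Games hardness of the form $\sqrt{\eps\log d\log k}$ is known for the related {\sc StrongUniqueGames} problem~\cite{GL21}. A proof of the Unique Games Conjecture has been announced~\cite{Ope26}. The known implication runs from SSEH to that conjecture~\cite{RS10}, so SSEH remains an assumption here.

\paragraph{CSPs with Cardinality Constraints.}
Conditioning a Lasserre solution to reduce correlations is due to~\cite{BRS11,RT12}. Conditioning only on membership in the solution is a form of the reweighing used in~\cite{BKS14}. Gaussian rounding with thresholds that depend on the biases comes from~\cite{RT12,ABG16}, and it was applied to \ssve{} in~\cite{GL24}. Our Lemma~\ref{lem:close} uses the same decomposition of correlated Gaussians as the rounding lemma of~\cite{GL24}.

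\section{Overview}

This section is informal. Suppose for now that every vertex has bias $\delta$ in the relaxation, and that a vertex $v$ lies in the boundary with pseudo-probability $\tau\delta$.

{\bf The source of the two terms}. If $\tau$ is small, the Gaussians around $v$ have correlation $1-O(\tau)$. Threshold rounding then puts $v$ in the boundary with probability about
\[
\delta\left(e^{O(\sqrt{\tau\log d\log(1/\delta)})}-1\right),
\]
until this saturates at $\min\{d\delta,1\}$. Different vertices have different values of $\tau$, with average $\phi$, so the guarantee is the concave envelope of this function of $\tau$. The envelope starts as a square root and continues along a line to the saturation point.

{\bf Locating the saturation point}. The estimate above fails for $\tau\ge1$, which is the important range when $d$ is close to $1/\delta$. We therefore add a variable $y_v$ that indicates membership in the closed neighborhood of the solution. All neighbors of $v$ imply the event $y_v=1$, and so their Gaussians share a common component. Lemma~\ref{lem:hit} uses this component to show that saturation needs $\tau\gtrsim\min\{d,1/\delta\}/\Lambda$. At $\delta=1/d$ we get the coefficient $d/\log d$. This is below the $\Omega(d)$ integrality gaps in~\cite{LM16,GL24}, whose relaxations charge a hyperedge only for its worst pair.

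{\bf Controlling the size}. We condition on $x_v=1$ for vertices $v$ drawn from the solution itself, so the number of rounds is independent of $\delta$. A second difficulty is that the rounding must discard vertices whose neighborhoods are cut. If the solution has much fractional mass, we make up for this loss by raising all biases slightly. Otherwise the fractional mass is small enough that we can afford to double it.

{\bf Hardness}. The vertices of our hard hypergraph are random multisets of vertices of an SSEH instance. The $r$ multisets in a hyperedge have a common part, and each takes its own random sample from a common pool. The multisets that meet the planted set cut a hyperedge essentially only when the pool meets that set, so the cost in the YES case does not grow with $r$. In the NO case, Gaussian threshold sets are essentially optimal. Finally we reduce to degree $O(r)$ while losing only a constant factor, for every value of $\phi$.

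\section{Preliminaries}

Logarithms are natural. The symbols $\lesssim,\gtrsim,\asymp$ hide absolute constants, and $C$ denotes an absolute constant that may change between occurrences. We write $N[S]=S\cup\partial S$. Deleting a vertex from $S$ increases $|\partial S|$ by at most $1$, and adding a vertex increases it by at most $d$. As is customary, we treat real arithmetic and the solution of semidefinite programs as exact.

Changing $d$ or $K$ by a constant factor changes $\Lambda(d,K)$ by at most a constant factor. We need two more properties of $\Lambda$.

\begin{fact}\label{fact:lambda}
Let $m=\min\{d,K\}$, $\Lambda=\Lambda(d,K)$ and $\Lambda_0=\min\{m,\Lambda\}$.
\begin{itemize}
\item[(i)] $\Lambda\gtrsim\sqrt m\,\log d\log K$.
\item[(ii)] Fix a constant $C\ge1$. For $\tau\ge0$ and $0\le\ell\le C\log K$,
\[
\min\left\{\Lambda_0,\ e^{C\sqrt{\tau\ell\log d}+C\tau\ell}-1\right\}\lesssim\sqrt{\tau\ell\log d}+\Lambda\tau .
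\]
\end{itemize}
\end{fact}
\begin{proof}
Let $J=1+|\log(d/K)|$. Then $\log d\log K\le\log m\,(\log m+J)\lesssim J\log^2m$. Since $\Lambda=mJ/\log m$ and $m/\log^3m\gtrsim\sqrt m$, (i) follows.

For (ii), let $x=\sqrt{\tau\ell\log d}$. If $x\ge(\log m)/(4C)$, then $\tau\gtrsim\log m/(\log m+J)$, and so $\Lambda\tau\gtrsim mJ/(\log m+J)\ge\Lambda_0/2$. Otherwise $\tau\ell=x^2/\log d\le x$, and the exponent is at most $2Cx\le\frac12\log m$. From $e^y-1\le y+y^2e^y$ we get the bound $O(x+\sqrt m\,x^2)$, which is $O(x+\Lambda\tau)$ by (i).
\end{proof}

\subsection{Lasserre/SoS Hierarchy}

A \emph{pseudo-expectation of degree $k$} for a system of polynomial equations is a linear functional $\tE$ on polynomials of degree at most $k$. It satisfies $\tE1=1$, $\tE f^2\ge0$, and $\tE[fp]=0$ for every equation $p=0$, whenever the degrees allow. A linear objective can be optimized over these in time $n^{O(k)}$~\cite{Las01}. Suppose $x^2=x$ is one of the equations and $\tE x>0$. Then $f\mapsto\tE[xf]/\tE x$ is a pseudo-expectation of degree $k-2$ for the same system, obtained by \emph{conditioning on $x=1$}.

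We call a polynomial $f$ an \emph{indicator} if $f^2=f$ modulo the equations. For indicators we write $f\preceq g$ if $fg=f$. In that case $g-f$ is an indicator too, and $\tE(g-f)^2=\tE g-\tE f\ge0$. We will only use indicators of degree at most $2$, with $k\ge8$.

The pseudo-covariance matrix of a family of indicators is positive semidefinite. We can therefore sample jointly Gaussian $N(0,1)$ variables $\xi_f$ whose correlations equal the pseudo-correlations of the indicators $f$. An indicator with $\tE f\in\{0,1\}$ gets an independent Gaussian. We set $\xi_{1-f}=-\xi_f$.

\subsection{Gaussian CDF Facts}

Let $\Phi$ be the Gaussian CDF and $Q=1-\Phi$. For $p\in[0,1]$ let $t(p)=Q^{-1}(p)\in[-\infty,\infty]$.

\begin{fact}[Folklore]\label{fact:gauss}
For $t,y\ge0$, $p\in(0,1/2]$ and $\kappa\in(0,1]$:
\begin{itemize}
\item[(i)] $Q(t)\le e^{-t^2/2}$, $\ \Phi'(t)\asymp(1+t)Q(t)$, and $1+t(p)\asymp\sqrt{\log(e/p)}$.
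\item[(ii)] $Q(t-y)\le Q(t)\,e^{(1+t)y}$.
\item[(iii)] $Q(\sqrt\kappa\,t)\le C\,Q(t)^\kappa$.
\end{itemize}
\end{fact}
\begin{proof}
Item (i) lists standard tail estimates. Item (ii) holds because the hazard rate $\Phi'/Q$ is increasing and is at most $1+t$ at $t$. Item (iii) follows from $Q(t)\asymp e^{-t^2/2}/(1+t)$ and $(1+t)^\kappa\le1+\sqrt\kappa\,t$.
\end{proof}

\section{Approximation Algorithm for \ssve}

We use the following program, in which $x$ indicates the set and $y$ its closed neighborhood.
\begin{equation}\label{eq:sdp}
\begin{aligned}
\text{minimize}\quad&\textstyle\sum_{v}(y_v-x_v)\\
\text{subject to}\quad&x_v^2=x_v,\quad y_v^2=y_v&&\forall v\in V,\\
&x_uy_v=x_u&&\forall v\in V,\ u\in N[v],\\
&\textstyle\sum_vx_v=\delta n.
\end{aligned}
\end{equation}
Its optimum is at most $\phi\delta n$, and hence so is the optimum of its relaxation.

Following the reduction to hypergraphs in~\cite{LRV13,LM16}, we also give each edge $e=uv$ the indicator $x_e=x_u+x_v-x_ux_v$. The \emph{star} $\St(v)\subseteq V\cup E$ consists of $v$ and the edges at $v$. The equations imply
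\begin{equation}\label{eq:order}
x_v\preceq x_i\preceq y_v\qquad\text{for all }i\in\St(v).
\end{equation}

Until the end of Section~\ref{sec:main} we fix
\[
\gamma=\eta\delta/8,\quad K=1/\gamma,\quad m=\min\{d,K\},\quad\Lambda=\Lambda(d,K),\quad\Lambda_0=\min\{m,\Lambda\}.
\]
We also fix $\eps=c_1\eta^8$ and $R=\lceil3/\eps\rceil$. Here $c_1$ is a small absolute constant, and $C_0,C_1$ below are large absolute constants. The algorithm is in Figure~\ref{fig:alg}.

\begin{figure}[ht!]
\begin{mdframed}
\begin{center}\underline{\bf Algorithm for \ssve}\end{center}
\begin{enumerate}
\item {\bf Relaxation}. Compute an optimal pseudo-expectation $\tE$ of degree $2R+8$ for \eqref{eq:sdp}.
\item {\bf Conditioning}. Choose $j\in\{0,\dots,R-1\}$ uniformly. Repeat $j$ times: draw a vertex $v$ with probability $\tE x_v/(\delta n)$, and condition $\tE$ on $x_v=1$.
\item For $i\in V\cup E$ let $\mu_i=\tE x_i$, and sample the Gaussians $\xi_i:=\xi_{x_i}$. For $v\in V$ let $\alpha_v=\min\{\mu_v,1-\mu_v\}$ and $b_v=\tE[y_v-x_v]$. Put
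\[
B=\sum_vb_v,\qquad Z=C_0\left(\sqrt{B\,\delta n\log d\log(1/\delta)}+\Lambda B\right).
\]
\item {\bf Case I: $\sum_v\alpha_v\ge Z$}. Choose $\lambda\in[1,2]$ with $\sum_v\min\{1,\lambda\mu_v\}=\delta n+Z$, and let
\[
\psi(\mu)=\min\left\{1,\ \lambda\cdot\frac{\max\{0,\mu-\gamma\}}{1-2\gamma}\right\}.
\]
Let $T=\{i\in V\cup E:\xi_i\ge t(\psi(\mu_i))\}$ and $S=\{v\in V:\St(v)\subseteq T\}$.
\item {\bf Case II: $\sum_v\alpha_v<Z$}. Let $\Vhi=\{v:\mu_v>1/4\}$, $\Vlo=V\setminus\Vhi$ and $A=\sum_{v\in\Vlo}\mu_v$. Let $\bar\tau=10B/A$, or $\bar\tau=1$ if $A=0$. Put
\[
V'=\{v\in\Vlo:\mu_v\ge\gamma,\ b_v\le\bar\tau\mu_v\},\qquad T=\{v\in V':\xi_v\ge t(2\mu_v)\}.
\]
If $\bar\tau>1/8$, let $S'=T$. Otherwise let $\Delta=C_1(\sqrt{\bar\tau\log d}+\bar\tau\sqrt{\log K})$ and
\[
S'=\{v\in T:\xi_e\ge t(2\mu_v)-\Delta\text{ for every edge }e\text{ at }v\}.
\]
Let $S=\Vhi\cup S'$.
\item {\bf Trimming}. If $|S|>(1+\eta)\delta n$, delete vertices until $|S|=\delta n$. Output $S$.
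\end{enumerate}
\end{mdframed}
\caption{One trial of the algorithm}\label{fig:alg}
\end{figure}

In Case I a suitable $\lambda$ exists, since $\sum_v\min\{1,\lambda\mu_v\}$ moves continuously from $\delta n$ to $\delta n+\sum_v\alpha_v$. The function $\psi$ is nondecreasing and $3$-Lipschitz. It equals $0$ on $[0,\gamma]$ and $1$ on $[1-\gamma,1]$. It also satisfies
\begin{equation}\label{eq:psi}
\psi(\mu)\le3\mu,\qquad1-\psi(\mu)\le3(1-\mu),\qquad|\psi(\mu)-\min\{1,\lambda\mu\}|\le2\gamma.
\end{equation}

\begin{claim}\label{cl:star}
Let $i\in\St(v)$. Then $\mu_v\le\mu_i\le\mu_v+b_v$. If $\alpha_v>0$ and $b_v\le\alpha_v/8$, then $\E(\xi_i-\xi_v)^2\le8b_v/\alpha_v$.
\end{claim}
\begin{proof}
The first statement follows from \eqref{eq:order}. The pseudo-variance of $x_i-x_v$ is at most $\mu_i-\mu_v\le b_v$, and that of $x_v$ is at least $\alpha_v/2$. Now apply $\big\|\frac z{\|z\|}-\frac{z'}{\|z'\|}\big\|\le\frac{2\|z-z'\|}{\|z\|}$ to Gram vectors of the pseudo-covariance matrix.
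\end{proof}

{\bf Proof Map}. Section~\ref{sec:round} bounds the probability that a given vertex ends up in the boundary. Section~\ref{sec:conc} shows that the number of rounded vertices is concentrated. Section~\ref{sec:main} combines the two.

\section{Gaussian Threshold Rounding}\label{sec:round}

\subsection{Highly correlated Gaussians}

\begin{lemma}\label{lem:close}
Let $\xi_0,\dots,\xi_k$, with $k\le d$, be jointly Gaussian $N(0,1)$ variables with $\E(\xi_i-\xi_0)^2\le\sigma^2\le1$. For $a\in(0,1/2]$ put $t_0=t(a)$, $\ell=\log(e/a)$ and $\theta=\sigma\sqrt{\ell\log d}+\sigma^2\ell$. Then:
\begin{itemize}
\item[(i)] If $|t|\ge t_0$, then $\Pr[\min_i\xi_i<t\le\max_i\xi_i]\lesssim a(e^{C\theta}-1)$.
\item[(ii)] If $\Delta\ge0$, then $\Pr[\max_i\xi_i\ge t_0-\Delta]\le a\,e^{C\theta+C\Delta\sqrt\ell}$.
\item[(iii)] If $\Delta\ge C(\sigma\sqrt{\log d}+\sigma^2\sqrt\ell)$, then $\Pr[\min_i\xi_i<t_0-\Delta\mid\xi_0\ge t_0]\le1/100$.
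\end{itemize}
\end{lemma}
\begin{proof}
Write $\xi_i=\rho_i\xi_0+\zeta_i$, with $(\zeta_i)_i$ independent of $\xi_0$. Then $1-\sigma^2/2\le\rho_i\le1$, so $1/\rho_i\le1+\sigma^2\le2$, and $\Var\,\zeta_i\le\sigma^2$. Let $W=2\max_i|\zeta_i|$. We have $\E W\lesssim\sigma\sqrt{\log d}$, and $W$ is a $2\sigma$-Lipschitz function of a standard Gaussian vector. By Gaussian concentration,
\begin{equation}\label{eq:mgf}
\E e^{(1+t_0)W}\le e^{(1+t_0)\E W+2\sigma^2(1+t_0)^2}\le e^{C\theta}.
\end{equation}
For all $t,\Delta\ge0$ and all $i$,
\begin{align}
\xi_i\ge t-\Delta&\ \Longrightarrow\ \xi_0\ge t-2\Delta-W,\label{eq:imp1}\\
\xi_0\ge t+\sigma^2t+W&\ \Longrightarrow\ \xi_i\ge t,\label{eq:imp2}\\
\xi_0\ge t&\ \Longrightarrow\ \xi_i\ge t-\sigma^2t-W.\label{eq:imp3}
\end{align}
Item (ii) follows from \eqref{eq:imp1}, Fact~\ref{fact:gauss}(ii) and \eqref{eq:mgf}. Item (iii) follows from \eqref{eq:imp3} and Markov's inequality for $W$.

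For (i), we may assume $t_0\le t<\infty$ by symmetry. By \eqref{eq:imp1} and \eqref{eq:imp2}, the event forces $\xi_0\in[t-W,\,t+W+\sigma^2t]$. Fix $W$. Moving an interval toward the origin increases its Gaussian measure, so
\[
\Pr[|\xi_0-t|\le W]\le\Pr[|\xi_0-t_0|\le W]\le2\big(Q(t_0-W)-Q(t_0)\big)\le2a\big(e^{(1+t_0)W}-1\big).
\]
The rest of the interval has measure at most $\sigma^2t\,\Phi'(t)\lesssim\sigma^2Q(t)\log(e/Q(t))\le\sigma^2a\ell\le a\theta$. Averaging over $W$ with \eqref{eq:mgf} gives (i).
\end{proof}

\subsection{Indicators with a common upper bound}

The next lemma does not need the Gaussians to be close. It determines the coefficient $\Lambda$.

\begin{lemma}\label{lem:hit}
Let $f_1,\dots,f_k\preceq y$ be indicators, with $k\le d+1$. Let $p_i\in[0,1]$ satisfy $p_i\le3\tE f_i$, and $p_i=0$ whenever $\tE f_i<\gamma$. Then
\[
\Pr[\exists i:\xi_{f_i}\ge t(p_i)]\lesssim\Lambda_0\cdot\tE y.
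\]
\end{lemma}
\begin{proof}
Write $\nu_i=\tE f_i$, $Y=\tE y$, $t_i=t(p_i)$ and $J=1+|\log(d/K)|$. Discard the indices with $p_i=0$, and assume that some remain. Then $\gamma\le\nu_i\le Y$. The probability is at most $\min\{1,6dY\}\le6mY$, so it remains to prove the bound $O(\Lambda Y)$.

Since $\Lambda\ge m/\log m$, we may assume that $m$ exceeds a large constant. We may also assume $Y\le1/\Lambda\le(\log m)/m$. Then $p_i\le3(\log m)/m$, which gives $t_i\ge\sqrt{\log m}$. The pseudo-covariance of $f_i$ and $y$ is $\nu_i(1-Y)$. Hence the correlation $\rho_i$ of $\xi_{f_i}$ and $\xi_y$ is positive, and
\[
\rho_i^2=\frac{\nu_i(1-Y)}{(1-\nu_i)Y}\ge\frac{\nu_i}{2Y}.
\]
Put $a_0=32JY/\log m$, so that $ma_0=32\Lambda Y$ and $(\rho_it_i)^2\ge16J\nu_i/a_0$. Let $a_1=\max\{a_0,\gamma\}$ and $\theta=a_1/a_0\ge1$.

{\bf Indices with $\nu_i<a_1$}. These exist only if $a_1=a_0>\gamma$. Their total contribution is at most $\min\{1,6da_0\}\le6ma_0$.

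{\bf Indices with $\nu_i\ge a_1$}. Let $u=2\sqrt{J\theta}$, so that $u\le\rho_it_i/2$ and $\Pr[\xi_y\ge u]\le e^{-2J\theta}$. The variable $\xi_y-\rho_i\xi_{f_i}$ is independent of $\xi_{f_i}$ and has variance at most $1$. Therefore
\[
\Pr[\xi_{f_i}\ge t_i,\ \xi_y<u]\le p_i\,e^{-(\rho_it_i)^2/8}\le3\nu_i\,e^{-2J\nu_i/a_0}\le3a_1e^{-2J\theta},
\]
where the last step uses that $\nu\mapsto\nu e^{-2J\nu/a_0}$ decreases on $[a_0,\infty)$. We have $Ka_1\ge1$ and $\max\{d,K\}\le me^J$. So these indices contribute at most
\[
(1+6da_1)e^{-2J\theta}\le7ma_1e^{J-2J\theta}\le7ma_0\,\theta e^{-\theta}\le7ma_0.
\]
The total is at most $13ma_0=O(\Lambda Y)$.
\end{proof}

\subsection{The two cases of the algorithm}

In Case I, call a star \emph{cut} if it meets both $T$ and the complement of $T$.

\begin{lemma}\label{lem:case1}
In Case I, for every $v\in V$,
\[
\Pr[\St(v)\text{ is cut}]\lesssim\sqrt{b_v\,\alpha_v\log(e/\alpha_v)\log d}+\Lambda b_v.
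\]
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:crude}
\Pr[\St(v)\text{ is cut}]\lesssim\Lambda_0(\alpha_v+b_v).
\end{equation}
If $\mu_v\le1/2$, we bound the probability that the star meets $T$ by applying Lemma~\ref{lem:hit} to $x_i\preceq y_v$. If $\mu_v>1/2$, we bound the probability that it meets the complement of $T$ by applying the lemma to $1-x_i\preceq1-x_v$. In both cases the hypotheses hold by the properties of $\psi$.

Inequality \eqref{eq:crude} suffices when $b_v\ge\alpha_v/8$, so let $b_v<\alpha_v/8$. If $\alpha_v\le\gamma/2$, the values $\psi(\mu_i)$ on the star are all $0$ or all $1$, and the star is not cut. So let $\alpha_v>\gamma/2$.

Put $p^-=\psi(\mu_v)$ and $p^+=\psi(\mu_v+b_v)\le p^-+3b_v$. Every threshold on the star lies in $[t(p^+),t(p^-)]$. Suppose the star is cut. Then either $\xi_v$ lies in this interval, which has probability at most $3b_v$, or one of its two endpoints separates the Gaussians of the star. By \eqref{eq:psi}, $\min\{p^\pm,1-p^\pm\}\le a:=\min\{1/2,4\alpha_v\}$.

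Let $\tau=b_v/\alpha_v$ and $\ell=\log(e/\alpha_v)\lesssim\log K$. Apply Lemma~\ref{lem:close}(i) to both endpoints, with $\sigma^2=8\tau$ from Claim~\ref{cl:star}. Together with \eqref{eq:crude}, this gives
\[
\Pr[\St(v)\text{ is cut}]\lesssim b_v+\alpha_v\min\left\{\Lambda_0,\ e^{C\sqrt{\tau\ell\log d}+C\tau\ell}-1\right\}.
\]
Fact~\ref{fact:lambda}(ii) completes the proof.
\end{proof}

\begin{lemma}\label{lem:case2}
In Case II, $\E|T\setminus S'|\le A/50$ and $\E|N[S']\cap\Vlo|\lesssim A+\Lambda B$.
\end{lemma}
\begin{proof}
The first bound is trivial if $\bar\tau>1/8$. Otherwise fix $v\in V'$, and apply Lemma~\ref{lem:close}(iii) to $\St(v)$ with $\sigma^2=8\bar\tau$ and $a=2\mu_v\ge2\gamma$. For $C_1$ large it gives $\Pr[v\in T\setminus S']\le2\mu_v/100$. Now sum over $v$.

For the second bound, it suffices to show that every $w\in\Vlo$ satisfies
\begin{equation}\label{eq:case2}
\Pr[w\in N[S']]\lesssim\mu_w+\Lambda(b_w+\bar\tau\mu_w),
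\end{equation}
because $\bar\tau A\le10B$. As $S'\subseteq T$, Lemma~\ref{lem:hit} applied to $x_v\preceq y_w$, for $v\in N[w]$, bounds the probability by $O(\Lambda_0(\mu_w+b_w))$. This proves \eqref{eq:case2} if $\bar\tau>1/8$ or $b_w>\mu_w/8$, so assume neither holds.

Every $v\in N[w]$ has $\mu_v\le\mu_w+b_w\le2\mu_w$. If $\mu_w<\gamma/2$, then no such $v$ lies in $V'$, and the probability is zero. Otherwise let $a=\min\{1/2,4\mu_w\}$. If $w\in S'$, then $\xi_w\ge t(a)$. If a neighbor $v$ of $w$ is in $S'$, then the edge $e=vw$ has $\xi_e\ge t(2\mu_v)-\Delta\ge t(a)-\Delta$. So we may apply Lemma~\ref{lem:close}(ii) to $\St(w)$. With $\tau=\bar\tau+b_w/\mu_w$, we obtain
\[
\Pr[w\in N[S']]\lesssim\mu_w\min\left\{\Lambda_0,\ e^{C\sqrt{\tau\log K\log d}+C\tau\log K}\right\}
\lesssim\mu_w\left(1+\sqrt{\tau\log K\log d}+\Lambda\tau\right)
\]
by Fact~\ref{fact:lambda}(ii). Finally, $\sqrt{\tau\log K\log d}\le1+\tau\log K\log d\lesssim1+\Lambda\tau$ by Fact~\ref{fact:lambda}(i).
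\end{proof}

\section{Concentration of Size of the Set}\label{sec:conc}

Let $c_{vw}=\tE[x_vx_w]-\mu_v\mu_w$. Terms with $\mu_v=0$ are omitted from the sums below.

\begin{lemma}\label{lem:cond}
With probability at least $1/3$, the pseudo-expectation produced by Step 2 satisfies
\begin{equation}\label{eq:good}
B\le3\phi\delta n\qquad\text{and}\qquad\sum_{v,w}\frac{c_{vw}^2}{\mu_v}\le\eps(\delta n)^2.
\end{equation}
\end{lemma}
\begin{proof}
Consider one round, which turns $\tE$ into $\tE'$. For every polynomial $f$ of degree at most $2$,
\[
\E\big[\tE'f\big]=\sum_v\frac{\mu_v}{\delta n}\cdot\frac{\tE[x_vf]}{\mu_v}=\tE f,
\]
since $\sum_vx_v=\delta n$. Thus $B$ and all the $\mu_w$ are martingales, and $\E B\le\phi\delta n$.

Conditioning on $x_v=1$ changes $\mu_w$ by $c_{vw}/\mu_v$. So the potential $\sum_w\mu_w^2$ grows in expectation by $\frac1{\delta n}\sum_{v,w}c_{vw}^2/\mu_v$. The potential stays in $[0,\delta n]$. Hence, after a uniformly random number $j<R$ of rounds, $\sum_{v,w}c_{vw}^2/\mu_v$ has expectation at most $(\delta n)^2/R$. Apply Markov's inequality to both quantities.
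\end{proof}

\begin{lemma}\label{lem:conc}
Assume \eqref{eq:good}. Let $p_v\in[0,1]$ satisfy $\min\{p_v,1-p_v\}\le3\alpha_v$, and let $X=|\{v\in V:\xi_v\ge t(p_v)\}|$. Then $|X-\sum_vp_v|\le\eta\delta n/2$ with probability at least $0.9$.
\end{lemma}
\begin{proof}
Vertices with $\alpha_v=0$ are rounded deterministically, so we ignore them. Let $\rho_{vw}=\E\xi_v\xi_w$, and put
\[
D=\sum_{v,w}\rho_{vw}^2\sqrt{\alpha_v\alpha_w}.
\]
The function $\mathbf 1[\xi\ge t(p_v)]$ has variance at most $3\alpha_v$. Its first Hermite coefficient is $\Phi'(t(p_v))\lesssim\alpha_v^{3/4}$, by Fact~\ref{fact:gauss}(i). We separate the first Hermite level from the others, and then use Cauchy--Schwarz and $\sum_v\alpha_v\le\delta n$:
\begin{equation}\label{eq:var}
\Var X\lesssim\sum_{v,w}|\rho_{vw}|(\alpha_v\alpha_w)^{3/4}+D\le\sqrt D\,\delta n+D.
\end{equation}

As $\mu_v(1-\mu_v)\ge\alpha_v/2$, the term $(v,w)$ of $D$ is at most $\min\{2|c_{vw}|,\,4c_{vw}^2/\sqrt{\alpha_v\alpha_w}\}$. At most $2\delta n$ vertices have $\mu_v>1-\sqrt\eps$. For each of them,
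\[
\sum_w|c_{vw}|\le\sum_w\Big(\tE[(1-x_v)x_w]+(1-\mu_v)\mu_w\Big)=2(1-\mu_v)\delta n\le2\sqrt\eps\,\delta n.
\]
So the pairs containing such a vertex contribute $O(\sqrt\eps(\delta n)^2)$ to $D$. Every other vertex has $\alpha_v\ge\sqrt\eps\mu_v$. By \eqref{eq:good}, the remaining pairs contribute at most
\[
\frac2{\sqrt\eps}\sum_{v,w}c_{vw}^2\Big(\frac1{\mu_v}+\frac1{\mu_w}\Big)\le4\sqrt\eps(\delta n)^2.
\]
Now \eqref{eq:var} gives $\Var X\lesssim\eps^{1/4}(\delta n)^2=c_1^{1/4}(\eta\delta n)^2$. For $c_1$ small, Chebyshev's inequality proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{thm:alg}}\label{sec:main}

Assume \eqref{eq:good}. Then $Z\lesssim\big(\sqrt{\phi\log d\log(1/\delta)}+\phi\Lambda\big)\delta n$, and $\Lambda\asymp\Lambda(d,1/(\eta\delta))$. We show that with probability at least $0.7$ the output has size $(1\pm\eta)\delta n$ and boundary $O(Z)$. The theorem follows by running $O(n)$ trials and keeping the best set of valid size.

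\paragraph{Case I.}
The function $\alpha\log(e/\alpha)$ is concave and increasing on $[0,1]$, and $\sum_v\alpha_v\le\delta n$. Hence $\sum_v\alpha_v\log(e/\alpha_v)\le\delta n\log(e/\delta)$. By Lemma~\ref{lem:case1} and Cauchy--Schwarz, the expected number of cut stars is at most $Z/10$, provided $C_0$ is large.

By \eqref{eq:psi}, $\E|T\cap V|$ is within $2\gamma n=\eta\delta n/4$ of $\delta n+Z$. So by Lemma~\ref{lem:conc} and Markov's inequality, with probability at least $0.8$, at most $Z$ stars are cut and
\[
\big||T\cap V|-\delta n-Z\big|\le\tfrac34\eta\delta n.
\]
Each vertex of $(T\cap V)\setminus S$ has a cut star. So does each $v\in\partial S$, because the edge from $v$ to its neighbor in $S$ lies in $T$. Therefore
\[
|\partial S|\le Z,\qquad\delta n-\tfrac34\eta\delta n\le|S|\le\delta n+Z+\tfrac34\eta\delta n.
\]
Trimming occurs only if $Z>\eta\delta n/4$, and then it deletes at most $4Z$ vertices. The final boundary has size at most $5Z$.

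\paragraph{Case II.}
Here $A\le\sum_v\alpha_v<Z$. The vertices of $\Vlo$ with $b_v>\bar\tau\mu_v$ have total bias at most $A/10$, so $\E|T|\ge1.8A-2\gamma n$. By Lemmas~\ref{lem:case2} and~\ref{lem:conc}, with probability at least $0.7$,
\[
|S'|\ge1.8A-2\gamma n-\tfrac12\eta\delta n-0.2A\ge A-\eta\delta n
\qquad\text{and}\qquad
|N[S']\cap\Vlo|\lesssim Z.
\]
Since $1-\mu_v\le3\alpha_v$ on $\Vhi$, we have $\delta n-A\le|\Vhi|\le\delta n+3Z$. Since $S'\subseteq N[S']\cap\Vlo$, it follows that
\[
(1-\eta)\delta n\le|S|\le\delta n+O(Z).
\]
A vertex $w\in\Vlo$ adjacent to $\Vhi$ has $\mu_w+b_w>1/4$, so there are at most $4(A+B)\lesssim Z$ such vertices. Every other vertex of $\partial S$ lies in $N[S']\cap\Vlo$. Thus $|\partial S|\lesssim Z$, and trimming adds $O(Z)$. \qed

\section{Optimal Inapproximability for \ssve}

In this section we prove Theorem~\ref{thm:hard}. For a regular graph $G_0$ on a vertex set $U$, let $\mu$ be the uniform measure on $U$. Let $e(S,T)$ be the probability that a uniformly random directed edge goes from $S$ to $T$.

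\begin{conjecture}[SSEH~\cite{RS10}]\label{conj:sseh}
For every $\eps_0>0$ there is $\delta_0\in(0,1/2]$ such that it is {\sf NP}-hard to distinguish between the following cases, for a regular graph $G_0$.
\begin{itemize}
\item {\bf YES}: some $S_0$ with $\mu(S_0)=\delta_0$ has $e(S_0,U\setminus S_0)\le\eps_0\delta_0$.
\item {\bf NO}: every $S$ with $\mu(S)=\delta_0$ has $e(S,S)\le\eps_0\delta_0$.
\end{itemize}
\end{conjecture}

In the NO case, for every $L\ge1$,
\begin{equation}\label{eq:sse}
\mu(S),\mu(T)\le L\delta_0\quad\Longrightarrow\quad e(S,T)\le16L^2\eps_0\delta_0.
\end{equation}
Indeed, split each of $S$ and $T$ into at most $4L$ blocks of measure at most $\delta_0/2$. Any two blocks lie in a common set of measure $\delta_0$. Taking $S=T=U$ in \eqref{eq:sse} also shows that $\delta_0\le16\eps_0$ in the NO case.

\subsection{The Gaussian profile}

Fix $r\ge2$ and $\kappa\in(0,1)$, and write $\rho=\sqrt{1-\kappa}$ and $\tau=\kappa/(1-\kappa)$. For independent $N(0,1)$ variables $g,g_1,\dots,g_r$, let $\xi_i=\rho g+\sqrt\kappa\,g_i$. Define
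\[
H(\mu)=\Pr[\max_i\xi_i\ge t(\mu)],\qquad q(\mu)=H(\mu)-\mu=\Pr[\xi_1<t(\mu)\le\max_i\xi_i].
\]

\begin{lemma}\label{lem:profile}
Let $\delta\in(0,1/2]$.
\begin{itemize}
\item[(i)] $H$ is concave and $r$-Lipschitz, and $q(\mu)\ge q(\delta)/20$ for $\mu\in[\delta/20,\,0.95]$.
\item[(ii)] If $\kappa\le\min\{1/2,\,1/\log r,\,1/\log(1/\delta)\}$, then $q(\delta)\gtrsim\delta\sqrt{\kappa\log r\log(1/\delta)}$.
\item[(iii)] Let $m=\min\{r,1/\delta\}$. There is a rational $\kappa$ with $\tau\lesssim m/\Lambda(r,1/\delta)$ and $H(\delta)\gtrsim m\delta$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) With $t=t(\mu)$ we have
\[
H'(\mu)=r\Pr[\max_{i\ge2}\xi_i<t\mid\xi_1=t]=r\Pr[\max_{i\ge2}\zeta_i<\kappa t],
\]
where the variables $\zeta_i=\xi_i-(1-\kappa)\xi_1$ are independent of $\xi_1$. This is at most $r$ and is nonincreasing in $\mu$. The bound on $q$ follows from concavity and $q(0)=q(1)=0$.

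For the rest of the proof let $t=t(\delta)$.

(ii) The event defining $q(\delta)$ occurs if
\[
g_1\le0,\qquad\max_{i\ge2}g_i\ge\sqrt{\log r},\qquad\rho g\in[t-\sqrt{\kappa\log r},\,t).
\]
These three events are independent. The first two have probability $\Omega(1)$, since $Q(\sqrt{\log r})\gtrsim1/r$. A point $y$ of the interval has $y^2/\rho^2\le(1+2\kappa)\max\{t^2,1\}\le t^2+6$. So on the interval, the density of $\rho g$ is $\gtrsim\Phi'(t)\asymp\delta\sqrt{\log(1/\delta)}$.

(iii) By continuity it suffices to find a real $\kappa$. Let $C\ge1$ be the constant of Fact~\ref{fact:gauss}(iii).

Suppose $r\delta\le1$, and take $\kappa=\log r/\log(e/\delta)$. Then $\tau=m/\Lambda(r,1/\delta)$. Given $\xi_1=t$, we have $g\le\rho t$ with probability $1/2$. For each such $g$, the other $\xi_i$ exceed $t$ independently, each with probability at most
\[
Q(\sqrt\kappa\,t)\le\min\{1/2,C\delta^\kappa\}\le\min\{1/2,eC/r\}.
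\]
Hence $H'(\delta)\gtrsim r$, and by concavity $H(\delta)\ge\delta H'(\delta)\gtrsim r\delta$.

Suppose $r\delta>1$, and take $\kappa=\log(C/\delta)/\log(eCr)$. Then $\tau=\log(C/\delta)/(1+\log(r\delta))\lesssim m/\Lambda(r,1/\delta)$. For each $g\ge0$, the $\xi_i$ exceed $t$ independently, each with probability at least
\[
Q(t/\sqrt\kappa)\ge(\delta/C)^{1/\kappa}=1/(eCr).
\]
Hence $H(\delta)\gtrsim1=m\delta$.
\end{proof}

\subsection{Hardness for hypergraphs}

We consider lists $\cE$ of $r$-tuples $(X_1,\dots,X_r)$ over a finite set $\mathcal X$, with repetitions allowed. We require that all $r$ entries of a uniformly random tuple have the same distribution $\pi$. A set $A\subseteq\mathcal X$ \emph{splits} a tuple if the tuple has an entry in $A$ and an entry outside $A$.

\begin{proposition}\label{prop:hyper}
Assume SSEH. Fix $r\ge2$, a rational $\kappa\in(0,1)$, $\mu^*\in(0,3/4]$ and $\eps>0$. It is {\sf NP}-hard to distinguish between the following cases, for a list $\cE$ as above.
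\begin{itemize}
\item {\bf YES}: some $A$ with $|\pi(A)-\mu^*|\le\eps$ splits at most an $(8\tau\mu^*+\eps)$ fraction of the tuples.
\item {\bf NO}: every $f:\mathcal X\to[0,1]$ satisfies $\E_{\cE}\big[1-\prod_{i=1}^r(1-f(X_i))\big]\ge H(\E_\pi f)-\eps$.
\end{itemize}
\end{proposition}

We use the following form of Mossel's theorem. Here ${\rm Inf}_j(F)$ is the expected variance of $F$ in coordinate $j$ given the other coordinates. Also $\Gamma_\rho(a,b)=\Pr[\xi\ge t(a),\,g\ge t(b)]$, for $N(0,1)$ variables $\xi,g$ with correlation $\rho$.

\begin{theorem}[{\cite[Theorem 1.14 and Proposition 1.15]{Mos10}}]\label{thm:mossel}
Fix a distribution of a pair of finitely valued random variables whose maximal correlation is at most $\rho<1$, and fix $\eps_1>0$. There is $\theta>0$ such that the following holds for every $R$. Let $(x_j,z_j)_{j\le R}$ be independent copies of the pair. If $F(x)$ and $F'(z)$ take values in $[0,1]$, and $\min\{{\rm Inf}_j(F),{\rm Inf}_j(F')\}\le\theta$ for all $j$, then
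\[
\E[F(x)F'(z)]\le\Gamma_\rho(\E F,\E F')+\eps_1.
\]
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:hyper}]
{\bf Construction}. Let $w=(1-\kappa)/2$ and $\lambda=4\kappa/(1-\kappa^2)$. Then $\lambda\le4\tau$, $\lambda w<1$ and $\lambda w(1-w)=\kappa$. Let $\eps_1=\eps/(4r)$, and fix small positive rationals $\beta\le\eps_1^2$ and $\nu\le(1-\rho)\eps_1$.

Let $z_j$ equal $w$ with probability $\lambda\beta$, equal $1$ with probability $(1-\lambda w)\beta$, and equal $0$ otherwise. Given $z_j$, let $x_j$ be a bit with mean $z_j$. Then $\E x_j=\beta$. Since $x_j$ is a bit, the squared maximal correlation of $x_j$ and $z_j$ is
\[
\frac{\Var\,z_j}{\Var\,x_j}=1-\frac{\lambda\beta w(1-w)}{\beta(1-\beta)}\le1-\kappa=\rho^2.
\]
Let $\theta$ be given by Theorem~\ref{thm:mossel} for this pair and $\eps_1$. Finally take $\eps_0$ small in terms of all the constants so far, and let $G_0$ be an instance of Conjecture~\ref{conj:sseh}. Put $s=-\log(1-\mu^*)\le2\mu^*$ and $R=\lceil s/(\beta\delta_0)\rceil$, so that $s\le R\beta\delta_0\le s+\beta$.

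Let $P$ be the walk on $U$ that moves to a random neighbor in $G_0$ with probability $1-\nu$, and to a uniformly random vertex otherwise. The set $\mathcal X$ consists of the multisets of at most $R$ vertices of $U$. A tuple is sampled as follows.
\begin{enumerate}
\item Sample $\bu\in U^R$ uniformly, and sample $z_1,\dots,z_R$ independently.
\item Independently for all $i\le r$ and $j\le R$, sample a bit $x^i_j$ with mean $z_j$, and a vertex $v^i_j$ by one step of $P$ from $u_j$.
\item Let $X_i$ be the multiset $\{v^i_j:x^i_j=1\}$.
\end{enumerate}
The probabilities have a common denominator of polynomial size. So this distribution is uniform on a list $\cE$ that can be written down in polynomial time.

{\bf Completeness}. Let $A$ consist of the multisets that meet $S_0$. Then $\pi(A)=1-(1-\beta\delta_0)^R=\mu^*\pm O(\beta)$. A tuple can be split only if some $j$ satisfies one of two conditions:
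\begin{itemize}
\item $z_j=w$ and $u_j\in S_0$;
\item $z_j\ne0$, and some $v^i_j$ is not on the same side of $S_0$ as $u_j$.
\end{itemize}
This has probability at most $R\beta\delta_0\big(\lambda+2r(1+\lambda)(\eps_0+\nu)\big)$. For small $\beta,\nu,\eps_0$, it is at most $8\tau\mu^*+\eps$.

{\bf Soundness}. Fix $f$. For $\bv\in U^R$ and $x\in\{0,1\}^R$, let $f_\bv(x)=f(\{v_j:x_j=1\})$. Let $F_\bu=\E_\bv f_\bv$, where each $v_j$ is one step of $P$ from $u_j$. Put
\[
h_\bu(z)=\E[F_\bu(x)\mid z],\qquad\mu_\bu=\E_xF_\bu(x),\qquad\chi(h)=1-(1-h)^r.
\]
Given $\bu$ and $z$, the $X_i$ are independent and $\E f(X_i)=h_\bu(z)$. So the quantity to be bounded from below is $\E_{\bu,z}\,\chi(h_\bu(z))$.

\emph{Step 1: the mean is stable.} For fixed $x$, consider the Efron--Stein decomposition $\sum_JF^x_J$ of $\bu\mapsto F_\bu(x)$; see~\cite[Chapter 8]{OD14}. This function depends only on the coordinates with $x_j=1$. So $F^x_J=0$ unless $x_j=1$ for all $j\in J$. By Cauchy--Schwarz, $\|\E_xF^x_J\|_2^2\le\beta^{|J|}\,\E_x\|F^x_J\|_2^2$. Summing over nonempty $J$ gives $\Var\,\mu_\bu\le\beta$. Also $\E\mu_\bu=\E_\pi f$.

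\emph{Step 2: the influences are small.} Let $\mathsf T$ be the noise operator on $\beta$-biased bits that multiplies the Fourier coefficients of degree $k$ by $(1-\nu)^k$. Let $I_j(F)={\rm Inf}_j(\mathsf TF)$. This is convex in $F$. For $F$ with values in $[0,1]$ we have $I_j(F)\le1$ and $\sum_jI_j(F)\le1/\nu$. We claim that
\begin{equation}\label{eq:inf}
\Pr_\bu[\exists j:I_j(F_\bu)>\theta]\le\eps_1.
\end{equation}
Fix $u_2,\dots,u_R$. For $v\in U$ let $\iota(v)=\E_{v_2,\dots,v_R}I_1(f_{(v,v_2,\dots,v_R)})$, where $v_j$ is one step of $P$ from $u_j$. By convexity, $I_1(F_\bu)\le(P\iota)(u_1)$.

To bound the average of $\iota$, let $v$ be uniform. Condition on the set $J\subseteq\{2,\dots,R\}$ of coordinates at which $P$ made a uniform move, and on the vertices $v_j$ at the other coordinates $j\ge2$. The vertices at $J\cup\{1\}$ are then independent and uniform. As $f$ depends only on a multiset, these coordinates all have the same expected influence. Hence
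\[
\E_v\,\iota(v)\le\frac1\nu\,\E\frac1{1+|J|}\le\frac1{\nu^2R}.
\]
Writing $G_0$ also for its walk matrix, we get $P\iota\le G_0\iota+1/(\nu R)$. Since $R\ge s/(16\beta\eps_0)$, for small $\eps_0$ we have $1/(\nu R)\le\theta/2$. So $I_1(F_\bu)>\theta$ forces $u_1\in T:=\{G_0\iota\ge\theta/2\}$.

Let $S=\{\iota\ge\theta/4\}$. Both $S$ and $T$ have measure at most $4/(\theta\nu^2R)\le L\delta_0$, where $L=\max\{1,4\beta/(\theta\nu^2s)\}$ does not depend on $\eps_0$. Every vertex of $T$ has at least a $\theta/4$ fraction of its neighbors in $S$. By \eqref{eq:sse}, $\mu(T)\le64L^2\eps_0\delta_0/\theta$. The same argument applies to every coordinate. So the probability in \eqref{eq:inf} is at most $64L^2\eps_0R\delta_0/\theta\le64L^2\eps_0(1+s/\beta)/\theta$. This proves \eqref{eq:inf} for small $\eps_0$.

\emph{Step 3: comparison with a halfspace.} Fix $\bu$ with $I_j(F_\bu)\le\theta$ for all $j$, and drop the subscript from $F_\bu$ and $h_\bu$. Conditional expectation given $z$ sends the Fourier characters of degree $k$ to orthogonal functions of norm at most $\rho^k$. Therefore
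\[
\|\E[F-\mathsf TF\mid z]\|_2\le\max_kk\nu\rho^k\le\nu/(1-\rho)\le\eps_1.
\]
Let $h^*(g)=\Pr[\xi_1\ge t(\mu_\bu)\mid g]$. Then $\E h^*=\mu_\bu$ and $\E\chi(h^*)=H(\mu_\bu)$. For $a\in[0,1]$ let $b=\Pr[h>a]$. Theorem~\ref{thm:mossel}, applied to $\mathsf TF$ and $\mathbf 1[h>a]$, gives
\begin{align*}
\E(h-a)_+&=\E\big[F\cdot\mathbf 1[h>a]\big]-ab\le\Gamma_\rho(\mu_\bu,b)-ab+2\eps_1\\
&=\E\big[(h^*-a)\mathbf 1[g\ge t(b)]\big]+2\eps_1\le\E(h^*-a)_++2\eps_1.
\end{align*}
By Taylor's formula, $\chi(h)=rh-\int_0^1r(r-1)(1-a)^{r-2}(h-a)_+\,da$, and the weight in this integral has total mass $r$. It follows that $\E_z\chi(h)\ge H(\mu_\bu)-2r\eps_1$.

Now average over $\bu$, using \eqref{eq:inf}, Step 1 and the Lipschitz bound on $H$:
\[
\E_{\bu,z}\,\chi(h_\bu(z))\ge H(\E_\pi f)-r\sqrt\beta-2r\eps_1-\eps_1\ge H(\E_\pi f)-\eps.\qedhere
\]
\end{proof}

\subsection{Degree reduction}

We replace each element of $\mathcal X$ by a cloud carrying an expander, as in~\cite{PY91}. Throughout, $d_0$ is a large absolute constant.

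\begin{fact}[Folklore]\label{fact:expander}
There is an absolute constant $c_0\in(0,1]$ such that the following holds. For $d\ge d_0$ and large $k$, one can sample in polynomial time a graph on $k$ vertices, of maximum degree at most $d/3$, in which with probability $1-O(k^{-3})$ every set $S$ satisfies
\[
|\partial S|\ge c_0\min\{|S|,k-|S|\}\qquad\text{and}\qquad|N[S]|\ge c_0\min\{d|S|,k\}.
\]
\end{fact}
\begin{proof}
An explicit expander of constant degree~\cite{Alo21} provides the first property. Add the edges of $u=\lfloor d/8\rfloor$ random permutations. Suppose a nonempty $S$ has $|N[S]|=j\le\min\{u|S|,k\}/4$. There are at most $(2ek/j)^j$ choices of the pair $S\subseteq N[S]$. For each choice, all permutations map $S$ into the larger set with probability at most $(j/k)^{u|S|}\le(j/k)^{4j}$. Finally, $\sum_{1\le j\le k/4}(2e(j/k)^3)^j=O(k^{-3})$.
\end{proof}

\begin{proposition}\label{prop:graph}
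Assume SSEH. Fix $d\ge d_0$, rationals $\delta\in(0,1/2]$ and $\kappa\in(0,1)$, and $p\le1/8$ with $1/p$ an integer. Let $r=\lfloor d/3\rfloor$. It is {\sf NP}-hard under randomized reductions to distinguish between the following cases, for a graph $G$ of maximum degree at most $d$.
\begin{itemize}
\item {\bf YES}: $\phiv_\delta(G)\le45p\tau$.
\item {\bf NO}: every $S$ with $\delta n/4\le|S|\le4n/5$ has $|\partial S|\gtrsim p\,q(\delta)\,n$.
\end{itemize}
Moreover, $n$ can be taken to be a multiple of any fixed integer.
\end{proposition}
\begin{proof}
Let $\omega=p\min\{1,9\tau\}$ and $\mu^*=(1+2\omega)\delta\le5/8$. Take an instance $\cE$ of Proposition~\ref{prop:hyper} with $\eps$ sufficiently small, and discard the elements with $\pi(x)=0$.

{\bf Construction}. Let $N$ be a large polynomial in the size of $\cE$, divisible by any integer we wish. Put $M=N|\cE|$ and $n=M/p$. Each $x\in\mathcal X$ becomes a \emph{cloud} $C_x$ of $n_x=\pi(x)n\ge N$ vertices, carrying the graph of Fact~\ref{fact:expander}.

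For each tuple $(X_1,\dots,X_r)$ of the list, designate $N$ vertices of $C_{X_1}$ as its \emph{hubs}. Different members of the list get disjoint sets of hubs, which uses a $p$ fraction of each cloud. Each hub has one \emph{port} at each of $C_{X_2},\dots,C_{X_r}$. The $N$ ports that belong to one member of the list and one position form a \emph{bundle}.

Give every vertex $r$ \emph{slots}. Independently for each cloud $C_x$, map its $(r-1)pn_x$ ports to its $rn_x$ slots by a uniformly random injection. A port \emph{lands} on the owner of its slot, and we join that vertex to the hub of the port. Loops and repeated edges are dropped. The maximum degree is at most $d/3+2r\le d$.

{\bf Completeness}. For small $\eps$, the set $A$ of the YES case splits at most a $9\tau\pi(A)$ fraction of the tuples. Let $S$ be the union of the clouds of $A$, minus the hubs of split tuples. At most $\omega\pi(A)n$ hubs are removed, so for small $\eps$ we have $\delta n\le|S|\le(1+3\omega)\delta n$.

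Every edge between a cloud of $A$ and a cloud outside $A$ contains a hub of a split tuple. Hence $\partial S$ consists of such hubs, and $|\partial S|\le9\tau\pi(A)M\le18p\tau\delta n$. Trimming $S$ to size $\delta n$ adds at most $3\omega\delta n\le27p\tau\delta n$.

{\bf Soundness}. Let $q_0=q(\delta)/40\le d\delta$, and assume $\eps\le q_0$. By Lemma~\ref{lem:profile}(i), every $f:\mathcal X\to[0,1]$ with $\E_\pi f\in[\delta/20,0.95]$ satisfies
\begin{equation}\label{eq:q0}
\E_\cE\Big[(1-f(X_1))\Big(1-\prod_{i\ge2}(1-f(X_i))\Big)\Big]\ge H(\E_\pi f)-\eps-\E_\pi f\ge q_0.
\end{equation}
With high probability, all clouds satisfy Fact~\ref{fact:expander} and the following two properties hold.
\begin{itemize}
\item[(P1)] Let $Y$ be a union of bundles at $C_x$, and let $D\subseteq C_x$ have $|D|\le n_x/4$. Then at most $|D|+\frac34|Y|$ ports of $Y$ land in $D$.
\item[(P2)] Let $S'$ have size in $[\delta n/20,\,0.95n]$, and suppose it lies in a union of clouds of total size at most $Mq_0/20$. Then $|N[S']|\ge Mq_0/2$.
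\end{itemize}

For (P1), fix a nonempty $Y$, and let $k_v$ be the number of its ports that land on $v$. Two given ports land on the same vertex with probability at most $1/n_x$. By Cauchy--Schwarz,
\[
F:=\max_{|D|\le n_x/4}\sum_{v\in D}(k_v-1)\le\Big(\frac{n_x}4\sum_vk_v(k_v-1)\Big)^{1/2},
\]
and so $\E F\le|Y|/2$. The ports of $Y$ occupy a uniformly random set of $|Y|$ slots, and exchanging one slot changes $F$ by at most $1$. Expose these ports one at a time. Azuma's inequality gives $\Pr[F>\frac34|Y|]\le e^{-|Y|/32}\le e^{-N/32}$. There are at most $2^{r|\cE|}$ choices of $Y$, so (P1) holds for large $N$.

For (P2), fix $S'$ and let $f(x)=|S'\cap C_x|/n_x$. The indicators that the ports land in $S'$ are negatively associated~\cite{JP83}. So a hub has a port landing in $S'$ with probability at least $1-\prod_{i\ge2}(1-f(X_i))$. By \eqref{eq:q0}, the expected number of such hubs is at least $Mq_0$. These events are increasing functions of disjoint sets of ports, so the Chernoff bound applies to them~\cite{DR98}. Thus $|N[S']|<Mq_0/2$ with probability at most $e^{-Mq_0/8}$. There are at most $2^{|\mathcal X|+Mq_0/20}$ choices of $S'$, so (P2) holds for large $N$.

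Now fix $S$ with $\delta n/4\le|S|\le4n/5$. We prove two bounds.

\emph{First bound: $|\partial S|\gtrsim\min\{|S|,Mq_0\}$.} Let $A=\{x:|S\cap C_x|\ge\frac34n_x\}$. By the expansion of the clouds,
\[
{\rm err}:=\sum_{x\in A}|C_x\setminus S|+\sum_{x\notin A}|C_x\cap S|\le3|\partial S|/c_0.
\]
If ${\rm err}>|S|/10$, we are done. Otherwise $\pi(A)\in[\delta/20,0.95]$. By \eqref{eq:q0} with $f=\mathbf 1_A$, at least $Mq_0$ hubs lie in a cloud outside $A$ and have a port at a cloud of $A$. Choose one such port for each of them, so that the chosen ports form a union of bundles. Apply (P1) with $D=C_x\setminus S$ for each $x\in A$. At least $Mq_0/4-\sum_{x\in A}|C_x\setminus S|$ of the chosen ports land in $S$. At most $\sum_{x\notin A}|C_x\cap S|$ of their hubs belong to $S$. Hence $|\partial S|\ge Mq_0/4-{\rm err}$, which gives $|\partial S|\gtrsim Mq_0$.

\emph{Second bound: $|N[S]|\ge c_0Mq_0/20$.} Call a cloud $C_x$ heavy if $|S\cap C_x|\ge n_x/d$. If at least half of $S$ lies outside the heavy clouds, then by Fact~\ref{fact:expander},
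\[
|N[S]|\ge c_0d|S|/2\ge c_0d\delta n/8\ge c_0Mq_0/8.
\]
Otherwise the part $S'$ of $S$ in the heavy clouds has size at least $\delta n/8$. By Fact~\ref{fact:expander}, the heavy clouds have total size at most $|N[S]|/c_0$. If the second bound failed, (P2) would apply to $S'$ and give $|N[S]|\ge Mq_0/2$, a contradiction.

We use the second bound if $|S|\le c_0Mq_0/40$, and the first bound otherwise. In both cases $|\partial S|\gtrsim Mq_0\asymp p\,q(\delta)n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hard}}

\paragraph{Large degree.}
Let $d\ge d_0$. Write $m=\min\{d,1/\delta\}$, $\Lambda=\Lambda(d,1/\delta)$ and $x=\phi\log d\log(1/\delta)$. We apply Proposition~\ref{prop:graph} in two ways. In both, the YES case has $\phiv_\delta\le\phi$.

\begin{itemize}
\item Take $p=1/8$, and $\kappa$ within a factor $2$ below $\min\{\phi/12,\ 1/(2\log d\log(1/\delta))\}$. Then $45p\tau\le\phi$. By Lemma~\ref{lem:profile}(ii), the NO case has $|\partial S|\gtrsim\min\{1,\sqrt x\}\,\delta n$.
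\item Suppose $m$ exceeds a large constant $m_0$. Take $\kappa$ from Lemma~\ref{lem:profile}(iii), so that $\tau\lesssim m/\Lambda$ and $q(\delta)=H(\delta)-\delta\gtrsim m\delta$. Take $p$ within a factor $2$ below $\min\{1/8,\phi/(45\tau)\}$. The NO case has $|\partial S|\gtrsim pm\,\delta n\gtrsim\min\{m,\phi\Lambda\}\,\delta n$.
\end{itemize}

If $m\le m_0$, then $\Lambda\lesssim\log d\log(1/\delta)$. Hence $\Psi\lesssim\min\{1,\sqrt x\}$, and the first choice suffices. If $m>m_0$, note that $x>1$ implies $\sqrt x\le x\lesssim\phi\Lambda$, by Fact~\ref{fact:lambda}(i). So $\Psi\lesssim\min\{1,\sqrt x\}+\min\{m,\phi\Lambda\}$ for all $x$, and we use the better of the two choices. This proves the theorem for $d\ge d_0$, with the larger range $\delta n/4\le|S|\le4n/5$ in the NO case.

\paragraph{Small degree.}
Let $3\le d<d_0$, so that $\Psi(\phi,\delta,d)\asymp\Psi(\phi,\delta,d_0)\le d_0$. Take the $n$-vertex instance for degree $d_0$. Replace each vertex by a path on $d_0$ vertices, and attach its edges to distinct vertices of the path. The new graph has maximum degree at most $3$ and $n'=d_0n$ vertices. Replacing a set by the union of its paths does not increase vertex expansion, so the YES case is preserved.

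In the NO case, let $\delta n'/2\le|S'|\le3n'/4$, and let $S$ be the set of vertices whose paths lie inside $S'$. Suppose $v\notin S$, and either $v\in\partial S$ or the path of $v$ meets $S'$. Then this path contains a vertex of $\partial S'$. Hence $|\partial S'|\ge|\partial S|$ and $|S|\ge\delta n/2-|\partial S'|$. So either $|\partial S'|\ge\delta n/4$, or $\delta n/4\le|S|\le3n/4$. In both cases $|\partial S'|\gtrsim\Psi(\phi,\delta,d)\,\delta n'$. \qed

\section{Proof of Theorem \ref{thm:exact}}

Write $K=1/(\eta'\delta)$. Every set of size at least $\delta n/2$ has vertex expansion at most $2\min\{d,1/\delta\}$.

\paragraph{The algorithm.}
If $\eta'=\eta$, apply Theorem~\ref{thm:alg}. Otherwise $\eta'\le\phi/\log d$. If $K<d$, then
\[
\phi\Lambda(d,K)\ge\eta'\log d\cdot\frac K{\log K}\ge\frac1\delta,
\]
so any set of size $\delta n$ will do. If $K\ge d$, apply Theorem~\ref{thm:alg} with tolerance $\eta'$. Then add or delete at most $\eta'\delta n$ vertices to reach size exactly $\delta n$. This increases the boundary by at most $d\eta'\delta n\le\phi\Lambda(d,K)\,\delta n$.

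\paragraph{The lower bound.}
If $\eta'\ge1/8$, then $\Psi_\eta\asymp\Psi(\phi,\delta,d)$, and Theorem~\ref{thm:hard} applies. So let $\eta'<1/8$, which implies $\eta\le\eta'$ and $\phi\le\eta'\log d$. Theorem~\ref{thm:hard} already gives hardness for $\min\{d,1/\delta,\sqrt{\phi\log d\log(1/\delta)}\}$. It therefore suffices to prove hardness for $\min\{d,1/\delta,\phi\Lambda(d,K)\}$.

Let $u=K/(4d)$. Put $K'=K/4$ if $u\le1$, and $K'=\max\{1/\delta,d\sqrt u\}$ if $u>1$. In both cases $1/\delta\le K'\le K/4$. Choose a rational $\delta'\le\delta$ with $1/K'\le\delta'\le2/K'$, so that $\delta'\ge4\eta\delta$.

Take an instance $G'$ of Theorem~\ref{thm:hard} with parameters $(\phi\delta/\delta',\delta',d)$, on $n'$ vertices, with $n'$ suitably divisible. Add $(\delta-\delta')n'/(1-\delta)$ isolated vertices. The resulting graph has $n=(1-\delta')n'/(1-\delta)$ vertices, so $n'\le n\le5n'/3$. The number of added vertices equals $\delta n-\delta'n'$.

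In the YES case, the added vertices and the good set of $G'$ form a set of size $\delta n$ with boundary at most $\phi\delta n'\le\phi\delta n$.

In the NO case, consider a set of size $(1\pm\eta)\delta n$. It has at least $\delta'n'-\eta\delta n\ge\delta'n'/2$ vertices in $G'$, and at most $\frac98\cdot\frac25\cdot\frac53n'=\frac34n'$. Its vertex expansion is therefore
\[
\gtrsim\min\left\{\frac{\min\{d,K'\}}{\delta K'},\ \phi\Lambda(d,K')\right\}.
\]
If $u\le1$, this equals $\min\{1/\delta,\phi\Lambda(d,K/4)\}$, as required. If $u>1$, then
\[
\Lambda(d,K')\ge\frac d{\log d}\Big(1+\frac12\log u\Big)\gtrsim\Lambda(d,K)
\qquad\text{and}\qquad
\frac d{\delta K'}=\min\Big\{d,\frac1{\delta\sqrt u}\Big\}.
\]
Finally,
\[
\phi\Lambda(d,K)\lesssim\eta'd(1+\log u)=\frac{1+\log u}{4\delta u}\lesssim\frac1{\delta\sqrt u}.
\]
So the vertex expansion is $\gtrsim\min\{d,\phi\Lambda(d,K)\}$. \qed

\end{document}
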